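\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\ts}{\medskip\noindent{\bf Proof.}\ }
\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\bA}{{\bf A}}

\begin{document}

\title{Half twists and the general Hodge conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Geemen and Izadi embedded the half twist of the cohomology of a cyclic
cover of projective space into the cohomology of a hypersurface, and asked
for a divisor which supports it. We prove that such a divisor exists in every
degree and dimension for which the half twist is defined. This follows from a
theorem on the product of the cover with any curve on which the cyclic group
acts. We also find supports of higher codimension, and we construct
Kuga-Satake correspondences for all cubic fourfolds and K3 surfaces with
multiplication by $\sqrt{-3}$.
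\end{abstract}

\maketitle

\noindent{\bf Introduction}

\medskip

Let $V$ be a rational Hodge structure of weight $k$ with an action of a CM
field $K$. Under a condition on $V^{k,0}$, van Geemen \cite{vG} attaches to
it a Hodge structure $V_{1/2}$ of weight $k-1$, the half twist. Its Tate
twist $V_{1/2}(-1)$ lies in $V\otimes H^1(A_K)$, where $A_K$ is an abelian
variety with CM by $K$. If $V$ comes from geometry, the general Hodge
conjecture predicts that $V_{1/2}(-1)$ is supported on a divisor.

Van Geemen and Izadi \cite{vGI} studied the following case. Let
$F(x_0,\ldots,x_k)$ define a smooth hypersurface $X\subset\PP^k$ of degree
$d\geq3$, with $k\geq 1$, and consider
\[
Y:\ y^d=F(x)\quad\hbox{in }\PP^{k+1},\qquad
Z:\ y_1^d+y_2^d=F(x)\quad\hbox{in }\PP^{k+2}.
\]
Let $\alpha$ be the automorphism $y\mapsto\zeta y$ of $Y$, with
$\zeta=e^{2\pi i/d}$, and let $V\subset H^k(Y)$ be the part on which its
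eigenvalues are primitive $d$-th roots of unity. They proved that
$V_{1/2}(-1)$, when it exists, embeds in $H^{k+1}(Y\times D)$, where $D$ is
the Fermat curve of degree $d$, and in $H^{k+1}(Z)$. They left open the
problem of finding the predicted divisor. For $d\leq k+2$ the variety $Z$ is
Fano and the divisor is given by the results of Roitman \cite{Ro} and of Bloch
and Srinivas \cite{BS}; for $d=k+2$ there is a direct construction in
\cite[2.12]{vG}. But half twists exist up to $d=2k+4$, and for $d>k+2$ the
variety $Z$ is not uniruled. We know of no earlier solution in that range for
general $F$.

Half twists also occur in Kuga-Satake varieties. In this way \cite{vGI}
obtained a Kuga-Satake correspondence for cyclic cubic fourfolds, extending
work of Voisin \cite{Voi1}. Laterveer \cite{La} showed that these fourfolds
have finite-dimensional motive. Bolognesi and Laterveer \cite{BL} treated two
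of the three families of K3 surfaces with a non-symplectic automorphism of
order three. For K3 surfaces with transcendental lattice of small rank see
\cite{Fl} and \cite{OA}. A proof announced in 2026 for all K3 surfaces has
been withdrawn, see \cite{LS}.

In this paper we first solve the problem of van Geemen and Izadi.

\medskip\noindent
{\bf Theorem (cf.\ \ref{half}, \ref{prime}).}
\begin{enumerate}
\item For all $d$, $k$ and $F$ such that $V_{1/2}$ exists, $V_{1/2}(-1)$ is
supported on a divisor of $Y\times D$ and on a divisor of $Z$. Algebraic
correspondences identify $V_{1/2}$ with a summand of $H^{k-1}(B)$ for a smooth
projective $B$ of dimension $k-1$.
\item If $d\geq k+2$ is prime and $F$ is very general, the general Hodge
conjecture holds for $Y\times D$ and for $Z$, in all degrees and codimensions.
\end{enumerate}

\medskip
Both parts come from one result, in which the Fermat curve is replaced by an
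arbitrary curve.

\medskip\noindent
{\bf Theorem (cf.\ \ref{main}).}
Let $C$ be a smooth projective curve with an automorphism $\gamma$ such that
$\gamma^d=1$. The $(\alpha,\gamma)$-invariant part of $H^k_0(Y)\otimes H^1(C)$
is supported on a divisor if and only if it contains no non-zero holomorphic
$(k+1)$-form.

\medskip
The absence of holomorphic forms is an arithmetic condition on the branching
of $C$. We use Farey fractions to show that it makes the quotient of
$Y\times C$ birational to a weighted hypersurface whose degree is less than
the sum of the weights. Roitman's method applies to such a hypersurface.

For $d\geq k$, codimension one is the best possible for $V_{1/2}(-1)$. When
$k$ is large compared to $d$, the conjecture predicts more.

\medskip\noindent
{\bf Theorem (cf.\ \ref{higher}, \ref{level}).}
The Hodge structure $V_{1/2}(-1)$ is supported in codimension $c$ if
\[
c(k+2-c)\ \geq\ \binom{d+c}{c}-\binom{\lfloor d/2\rfloor+c}{c}.
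\]
Whenever $V_{1/2}$ has level at most $3$, it is supported in the codimension
predicted by its Hodge numbers.

\medskip
Otwinowska's bound \cite{Ot}, applied to $Z$, has $c+1$ in place of the last
binomial coefficient, so ours is better for all $d\geq4$. We do not obtain the
predicted codimension for all $d$ and $k$.

Finally, in \ref{corr} we extend the correspondence of \cite[5.2]{vGI} from
$(d,k)=(3,4),(4,2)$ to all these half twists. We then remove the hypothesis
that the cubic fourfold is a cyclic cover.

\medskip\noindent
{\bf Theorem (cf.\ \ref{KS}).}
Let $S$ be a smooth cubic fourfold or a projective K3 surface whose
transcendental Hodge structure has an endomorphism with square $-3$. Then $S$
has a Kuga-Satake correspondence in the sense of \cite{vGI}.

\section{Half twists of the cohomology of cyclic covers.}

\subsection{Conventions.}
We work over $\CC$. Cohomology and Chow groups have rational coefficients,
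$H_0$ is primitive cohomology, and $\langle\theta\rangle$ is the fractional
part of $\theta$. The coniveau of a non-zero Hodge structure $W$ of weight $N$
is the least $c$ with $W^{N-c,c}\neq0$, and its level is $N-2c$. The general
Hodge conjecture says that a Hodge substructure of $H^N(M)$ of coniveau $c$ is
supported on a closed subset of codimension $c$. References to \cite{vG} and
\cite{vGI} use the numbering of the arXiv versions.

\subsection{Half twists.}\label{def}
Let $\Sigma$ be a CM-type of $K$. We write $V_\sigma\subset V_\CC$ for the
eigenspace of an embedding $\sigma$ of $K$, and $K_{-1/2}$ for the weight one
Hodge structure on $K$ whose $(1,0)$-part is $\oplus_{\sigma\in\Sigma}K_\sigma$.
By \cite[2.8]{vG}, $V_{1/2}(-1)$ is the substructure of $V\otimes K_{-1/2}$
with complexification
\[
\oplus_\sigma\,V_\sigma\otimes K_{\bar\sigma}.
\]
The half twist exists if this substructure has positive coniveau, that is, if
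$V^{k,0}_\sigma=0$ for all $\sigma\notin\Sigma$.

\subsection{Eigenspaces.}\label{eig}
Let $R$ be the Jacobian ring of $F$, so $R_j\neq0$ exactly for
$0\leq j\leq(k+1)(d-2)$. The automorphism $\alpha$ has no invariants in
$H^k_0(Y)$. For $1\leq i\leq d-1$, Griffiths' residues describe its
$\zeta^i$-eigenspace (cf.\ \cite[2.4]{vGI}):
\begin{equation}\label{res}
H^{k-p,p}_0(Y)(i)\cong R_{d(p+1)-k-1-i}.
\end{equation}
In particular $H^{k,0}(Y)(i)\neq0$ if and only if $1\leq i\leq d-k-1$.

Let $m\geq3$ divide $d$ and put $\delta=d/m$. Let $V_m\subset H^k(Y)$ be the
part on which the eigenvalues of $\alpha$ are primitive $m$-th roots of unity,
so $V=V_d$. The field $K=\QQ[\alpha|_{V_m}]$ has the embeddings
$\sigma_a:\alpha\mapsto\zeta^{\delta a}$, with $0<a<m$ and $a$ prime to $m$.
As in \cite{vGI}, half twists are taken for the CM-type
$\Sigma_0=\{\sigma_a\}_{a<m/2}$. The largest $a$ occurring in $\Sigma_0$ is
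\[
a_m=\begin{cases}(m-1)/2&\hbox{if $m$ is odd},\\
m/2-1&\hbox{if }m\equiv0\bmod4,\\ m/2-2&\hbox{if }m\equiv2\bmod4.\end{cases}
\]

\subsection{Lemma.}\label{exist}
The coniveau of $(V_m)_{1/2}(-1)$ is $\lceil(k+1-\delta a_m)/d\rceil$. Hence
the half twist exists if and only if $\delta a_m\leq k$. If $\delta a_m>k$, it
exists for no CM-type.

\ts
Since $d-1\leq(k+1)(d-2)$, formula (\ref{res}) shows that the least $p$ with
$(V_m)^{k-p,p}_{\sigma_a}\neq0$ satisfies $p+1=\lceil(k+1+\delta a)/d\rceil$.
Tensoring with $K_{\bar\sigma_a}$ raises $p$ by one if $a<m/2$ and leaves it
unchanged if $a>m/2$. The minimum is attained for $a=m-a_m$, which gives the
formula. If $\delta a_m>k$, the conjugate embeddings $\sigma_{a_m}$ and
$\sigma_{m-a_m}$ both occur in $V_m^{k,0}$.
\qed

\subsection{Remark.}
For $m=d$ this agrees with \cite[2.7]{vGI} except when $d=2k+3$, where that
statement needs a correction. For example, on a septic surface both $\zeta^3$
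and $\zeta^4$ occur in $H^{2,0}(Y)$, so there is no half twist.

\section{Chow groups and supports.}

\subsection{Definition.}\label{param}
Let $M$ be smooth and projective of dimension $N$. A Hodge substructure
$W\subset H^N(M)$ is {\em parametrized by $c$-cycles} if there are a smooth
projective $B$ of pure dimension $N-2c$, possibly disconnected, and algebraic
correspondences
\[
H^N(M)\stackrel{\phi}{\longrightarrow}H^{N-2c}(B)(-c)
\stackrel{\psi}{\longrightarrow}H^N(M)
\]
with $\psi\phi$ the identity on $W$.

The cycle $\psi$ has dimension $N-c$, so its projection to $M$ is a support of
codimension at least $c$ for $W$. For the same reason, the image of $W$ under
any correspondence $H^N(M)\to H^N(M')$ is supported in codimension $c$.

Morphisms between the first cohomology groups of smooth projective varieties
are algebraic. So whether $(V_m)_{1/2}(-1)\subset H^{k+1}(Y\times C)$ is
parametrized by $c$-cycles does not depend on the curve $C$ with
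$K_{-1/2}\subset H^1(C)$. The embedding of $V_{1/2}(-1)$ in $H^{k+1}(Z)$ is the
composition of its embedding in $H^{k+1}(Y\times D)$ with the correspondence of
Shioda and Katsura (\cite{SK}, \cite[3.4, 3.5]{vGI}). Thus if $V_{1/2}(-1)$ is
parametrized by $c$-cycles, it is supported in codimension $c$ on both
$Y\times D$ and $Z$.

\subsection{The Bloch-Srinivas principle.}\label{BSp}
Let $T$ and $M$ be smooth and projective, let $M'\subset M$ be closed and let
$\Gamma$ be a cycle class on $T\times M$. If $\Gamma$ vanishes on
$\{p\}\times(M\setminus M')$ for all $p\in T$, then
$\Gamma=\Gamma_1+\Gamma_2$, with $\Gamma_1$ supported over a divisor of $T$ and
$\Gamma_2$ supported on $T\times M'$ (\cite{BS}, \cite[\S10.2]{Voi2}). The
following consequence is known (cf.\ \cite{Vi}); we include the proof.

\subsection{Lemma.}\label{factor}
Let $\epsilon\in CH^N(M\times M)$ be an idempotent with
${}^t\epsilon=\epsilon$ and $\epsilon\,CH_i(M)=0$ for $i<c$. Then
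$\epsilon H^N(M)$ is parametrized by $c$-cycles, and one can choose $\phi$ and
$\psi$ with $\psi\phi=\epsilon$ modulo rational equivalence.

\ts
Let $T$ be smooth and projective and let $\Gamma\in CH_{\dim T}(T\times M)$
satisfy $\epsilon\Gamma=\Gamma$. We claim that $\Gamma=\Gamma'f^*$ for a
morphism $f:T'\to T$ with $T'$ smooth projective of dimension $\dim T-c$.
Suppose this is known with $j<c$ in place of $c$. Replace $\Gamma'$ by
$\epsilon\Gamma'$. Its restriction over any point of $T'$ lies in
$\epsilon\,CH_j(M)=0$. By \ref{BSp} it is supported over a divisor of $T'$, and
a desingularization of that divisor gives the case $j+1$.

The claim for $\Gamma=\epsilon$ gives $\epsilon=\Gamma'f^*$, with $f:T\to M$
and $\dim T=N-c$. The claim for $\epsilon f_*$ gives
$\epsilon f_*=\Gamma''g^*$, with $g:B\to T$ and $\dim B=N-2c$. Transposing, we
get $f^*\epsilon=g_*\,{}^t\Gamma''$. Hence
$\epsilon=\Gamma'f^*\epsilon=(\Gamma'g_*)\,{}^t\Gamma''$.
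\qed

\medskip
The next lemma is Roitman's argument \cite{Ro} with weights. No smoothness is
required.

\subsection{Lemma.}\label{roit}
Let $\PP=\PP(1,\ldots,1,b_1,\ldots,b_r)$ have coordinates
$x_0,\ldots,x_k$, $s_1,\ldots,s_r$, and let $S\subset\PP$ be defined by a form
$P$ of degree $d\leq k+\sum b_i$. Let $S^\circ\subset S$ be an open subset on
which $x\neq0$ and $s_1\neq0$. Then $CH_0(S^\circ)=0$.

\ts
Let $p\in S^\circ$. We may assume that $p$ lies in the affine space $x_0=1$.
Consider the maps $\varphi$ from $\bA^1$ to this affine space with
$\varphi(0)=p$, each coordinate being a polynomial in $\tau$ of degree at most
its weight. They depend on $k+\sum b_i\geq d$ coefficients. The vanishing of
the terms in $\tau,\ldots,\tau^{d-1}$ of $P(\varphi(\tau))$ imposes $d-1$
equations, which the constant map satisfies. So there is a non-constant
$\varphi$ with $P(\varphi(\tau))=\lambda\tau^d$.

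Let $\Lambda\subset\PP$ be the closure of its image. If $\lambda\neq0$, the
vector of top coefficients of $\varphi$ represents $\varphi(\infty)$, and $P$
takes the value $\lambda$ on it. So $\Lambda\cap S=\{p\}$. If $\lambda=0$, then
$\Lambda$ is a rational curve in $S$ through $p$. A power of $P$ defines an
ample Cartier divisor, and in both cases its intersection with $\Lambda$ is a
positive multiple of $[p]$ in $CH_0(S)$.

Now $CH_1(\PP)=\QQ$, since $\PP$ is a finite quotient of projective space. So
$\Lambda$ is equivalent to a multiple of a line in $s_1=\ldots=s_r=0$. Thus
$[p]$ is equivalent on $S$ to a cycle disjoint from $S^\circ$.
\qed

\section{The product of a cyclic cover and a curve.}

\subsection{Projectors.}\label{proj}
Let $C$ be a smooth connected projective curve with an automorphism $\gamma$
such that $\gamma^d=1$. On $M=Y\times C$ we have the automorphisms $\alpha$,
$\gamma$ and $\beta=\alpha\gamma$. For each of these let
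$\pi_g=\frac1d\sum_{j=1}^dg^j$, and put
\[
\epsilon=\pi_\beta(1-\pi_\alpha),\qquad
W(C,\gamma)=\epsilon H^*(M)=\bigl(H^k_0(Y)\otimes H^1(C)\bigr)^\beta .
\]
The idempotent $\epsilon$ is symmetric. It satisfies
$\epsilon=\epsilon(1-\pi_\gamma)$, because
$\pi_\beta\pi_\gamma=\pi_\alpha\pi_\gamma$.

For $m\geq3$ dividing $d$, let $\rho_m\in\QQ[t]/(t^d-1)$ be the idempotent of
the primitive $m$-th roots of unity, and put
$\epsilon_m=\pi_\beta\,\rho_m(\gamma)$. This is also a symmetric idempotent,
and $\epsilon_m=\epsilon_m\epsilon$. If $\rho_m(\gamma)H^1(C)=K_{-1/2}$, with
$\gamma$ acting as the generator of $K$, then
$\epsilon_mH^*(M)=(V_m)_{1/2}(-1)$ by \ref{def}.

We identify $Y^\circ=Y\setminus\{y=0\}$ with $\{F=1\}\subset\bA^{k+1}$, on
which $\alpha$ acts by $x\mapsto\zeta^{-1}x$. We will use that the rational
Chow groups of a finite quotient are the invariants \cite[1.7.6]{Fu}.

\subsection{Theorem.}\label{main}
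The following are equivalent:
\begin{enumerate}
\item $W(C,\gamma)^{k+1,0}=0$;
\item $\epsilon\,CH_0(Y\times C)=0$;
\item $W(C,\gamma)$ is parametrized by $1$-cycles;
\item $W(C,\gamma)$ is supported on a divisor.
\end{enumerate}

\medskip
The proof uses the following lemma.

\subsection{Lemma.}\label{farey}
Let $\theta_1\geq\ldots\geq\theta_r>0$, with $r\geq2$ and $\sum\theta_l=1$.
Assume that $\sum_l\langle j\theta_l\rangle=1$ for $1\leq j\leq n$. Then there
are integers $p,p'\geq0$ and $q,q'\geq1$ with
\[
p'q-pq'=1,\qquad q+q'>n,\qquad
\frac pq\leq\theta_1\leq1-\theta_2\leq\frac{p'}{q'}.
\]

\ts
The fractions $0/1$ and $1/1$ satisfy the first and third conditions. Suppose
that $p/q$ and $p'/q'$ in $[0,1]$ satisfy them and that $j=q+q'\leq n$. Put
$h=p+p'$. If the mediant $h/j$ is not strictly between $\theta_1$ and
$1-\theta_2$, we can replace one of the two fractions by it. This increases
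$q+q'$, so it suffices to exclude $\theta_1<h/j<1-\theta_2$.

In that case $\lfloor j\theta_1\rfloor\leq h-1$ and
$\lfloor j\theta_2\rfloor\leq j-h-1$. By hypothesis
$\sum_l\lfloor j\theta_l\rfloor=j-1$, so $r\geq3$ and $j\theta_3\geq1$. Hence
$h>j\theta_1\geq1$ and $j-h>j\theta_2\geq1$. Now $q=1$ would force $p=0$,
$p'=1$ and $h=1$, and $q'=1$ would force $p'=1$, $p=q-1$ and $h=j-1$. So $q$
and $q'$ are coprime and at least $2$, which gives $qq'>j$. This contradicts
\[
\frac1j\leq\theta_3\leq1-\theta_1-\theta_2\leq\frac{p'}{q'}-\frac pq=\frac1{qq'}.
\]
\qed

\medskip\noindent{\bf Proof of Theorem \ref{main}.}\
The implications $(2)\Rightarrow(3)\Rightarrow(4)$ follow from \ref{factor} and
\ref{param}. The implication $(4)\Rightarrow(1)$ is standard. Assume (1). Let
$m\geq1$ be the order of $\gamma$, and put
\[
\delta=d/m,\qquad n=\lfloor(d-k-1)/\delta\rfloor<m .
\]
By \ref{eig}, $\gamma$ has no eigenvalue $\zeta^{-\delta j}$ on $H^{1,0}(C)$
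with $1\leq j\leq n$. Apart from one trivial case, we will find a non-empty
$\gamma$-stable open subset $C^\circ\subset C$ with
\begin{equation}\label{van}
CH_0(Y^\circ\times C^\circ)^\beta=0 .
\end{equation}

Suppose first that $n\leq0$, so $k+\delta\geq d$. The quotient of $Y$ by
$\alpha^m$ is the hypersurface $s^m=F$ in $\PP(1,\ldots,1,\delta)$. By
\ref{roit}, $CH_0(Y^\circ)^{\alpha^m}=0$. As $\beta^m=\alpha^m$, we get
(\ref{van}) with $C^\circ=C$.

Now let $n\geq1$. Write $C$ as $u^m=f$, where $f$ is a function on $C/\gamma$
and $\gamma^*u=\zeta^\delta u$. Let $g$ be the genus of $C/\gamma$. Let
$\nu_1\geq\ldots\geq\nu_r$, with $0<\nu_l<m$, be the orders of $f$ modulo $m$
at the branch points. By the Chevalley-Weil formula, for $0<j<m$ the
multiplicity of $\zeta^{-\delta j}$ in $H^{1,0}(C)$ is
\[
g-1+\sum_l\langle j\nu_l/m\rangle .
\]
This vanishes for $j=1$, which leaves two possibilities. The first is $g=1$ and
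$r=0$. Then $\gamma$ is a translation of finite order on a curve of genus one,
so it acts trivially on $CH_0(C)$ and on $CH_0(M)$. Thus (2) follows from
$\epsilon=\epsilon(1-\pi_\gamma)$.

The second is $g=0$ and $\sum\nu_l=m$. Then \ref{farey} applies to
$\theta_l=\nu_l/m$ and gives $p,q,p',q'$. Putting the first two branch points
at $0$ and $\infty$, we may take
\[
f(z)=z^{\nu_1}\prod_{l\geq3}(z-z_l)^{\nu_l}.
\]
With $w=1/u$, let $C^\circ\subset C$ be the curve $w^mf(z)=1$ in the torus with
coordinates $w,z$. The monomials
\[
s=w^qz^p,\qquad t=w^{q'}z^{p'}
\]
are also coordinates on this torus, and
$w^mz^\nu=s^{mp'-\nu q'}t^{\nu q-mp}$. Every $z^\nu$ occurring in $f$ has
$\theta_1\leq\nu/m\leq1-\theta_2$, so both exponents are non-negative. Hence
$w^mf(z)=G(s,t)$ for a polynomial $G$, which is homogeneous of degree $d$ when
$s$ and $t$ have weights $\delta q$ and $\delta q'$.

On $Y^\circ\times C^\circ=\{F=G=1,\ st\neq0\}$, the automorphism $\beta$ is the
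weighted scaling by $\zeta^{-1}$. So the quotient by $\beta$ is the open subset
$Fst\neq0$ of the hypersurface
\[
F(x)=G(s,t)\qquad\hbox{in }\PP(1,\ldots,1,\delta q,\delta q').
\]
Since $\delta(q+q')\geq\delta(n+1)\geq d-k$, Lemma \ref{roit} gives
(\ref{van}).

It remains to deduce (2) from (\ref{van}). Let $E=C\setminus C^\circ$. A
$\beta$-invariant class in $CH_0(M)$ is supported on
$(X\times C)\cup(Y\times E)$. As $\alpha$ fixes $X\times C$ pointwise,
$\epsilon\,CH_0(M)$ is supported on $Y\times E$. By \ref{BSp} we have
$\epsilon=\Gamma_1+\Gamma_2$, where $\Gamma_1$ acts trivially on $CH_0(M)$ and
$\Gamma_2=\sum_{e\in E}\Gamma_e\times[e]$, with cycles $\Gamma_e$ on
$M\times Y$. Therefore $\epsilon$ acts on $CH_0(M)$ in the same way as
\[
(1-\pi_\gamma)\Gamma_2=\sum_{e\in E}\Gamma_e\times([e]-\pi_\gamma[e]).
\]
This correspondence is algebraically trivial, so it is nilpotent by the theorem
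of Voevodsky \cite{Voe} and Voisin \cite{Voi1}. An idempotent which acts
nilpotently acts as zero.
\qed

\subsection{Theorem.}\label{half}
If $V_m$ has a half twist, then $(V_m)_{1/2}(-1)$ is parametrized by
$1$-cycles. In particular, if $V_{1/2}$ exists, $V_{1/2}(-1)$ is supported on a
divisor of $Y\times D$ and on a divisor of $Z$.

\ts
On the curve $v^2=u^m+1$, let $\gamma$ multiply $u$ by $\zeta^\delta$. The
forms $u^{a-1}{\rm d}u/v$ with $0<a<m/2$ are a basis of $H^{1,0}$, with
eigenvalues $\zeta^{\delta a}$. If $m\not\equiv2\bmod4$, let $C$ be this curve.
If $m\equiv2\bmod4$, let $C$ be its quotient by $(u,v)\mapsto(-u,-v)$, which
retains exactly the forms with $a$ odd.

In both cases $\rho_m(\gamma)H^1(C)=K_{-1/2}$, and every $a$ which occurs is at
most $a_m$. By \ref{exist} we have $\delta a\leq k$, so
$H^{k,0}(Y)(d-\delta a)=0$ for these $a$. Thus $W(C,\gamma)^{k+1,0}=0$. Theorem
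\ref{main} gives $\epsilon_mCH_0(M)=0$, and we conclude by \ref{factor} and
\ref{param}.
\qed

\subsection{Theorem.}\label{prime}
Let $d\geq k+2$ be prime and let $F$ be very general. Then the general Hodge
conjecture holds for $Y\times D$ and for $Z$.

\ts
The group $\mu_d^2$ acts on $H^1(D)$ with one-dimensional eigenspaces and
without invariants. Since $d$ is prime,
\[
H^k_0(Y)\otimes H^1(D)=\bigoplus W(D/H,\gamma),
\]
where $H$ runs over the subgroups of order $d$ and $\gamma$ over the generators
of $\mu_d^2/H$. A non-zero summand contains the product of
$H^{k,0}(Y)(1)\neq0$ with a line in $H^1(D,\CC)$. So its coniveau is $0$ or
$1$, and in the latter case it is supported on a divisor by \ref{main}.

Let $L$ be one of these non-zero summands, or $H^k_0(Y)$, or $H^{k-1}_0(X)$,
and let $c$ be its coniveau. In the last two cases $c=0$. We claim that the
largest substructure $U\subset L$ of coniveau greater than $c$ is zero.

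For each rational subspace, being a substructure of coniveau greater than $c$
is a closed analytic condition on the universal cover of the space of smooth
forms. As $F$ is very general, $U$ is therefore the fibre of a subvariation of
Hodge structure, and so is $U^\perp$. Both are stable under $\alpha$, which we
let act trivially on $H^{k-1}_0(X)$.

The Hodge components of an eigenspace of $\alpha$ in $L_\CC$ are of the form
$R_j,R_{j+d},\ldots$ with $j\geq0$. The infinitesimal variation of Hodge
structure is multiplication by $R_d$, up to non-zero constants
\cite[Ch.~6]{Voi2}, so the first component generates the others. For some
eigenspace this first component has second Hodge index $c$, and so it lies in
$U^\perp_\CC$. Hence that whole eigenspace lies in $U^\perp_\CC$, and so do its
Galois conjugates. These span $L_\CC$, which proves the claim.

A substructure of coniveau at least $c$ in a direct sum projects to such a
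substructure in each summand. The remaining K\"unneth components of
$Y\times D$ are $H^k_0(Y)\otimes H^{2j}(D)$ and the products of $H^*(D)$ with
powers of the hyperplane class. By the claim, they have the evident supports
and no substructure of larger coniveau. This proves the conjecture for
$Y\times D$.

By \cite{SK} and \cite[3.5]{vGI}, algebraic correspondences identify
$H^{k+1}_0(Z)$ with the sum of $d-1$ copies of $H^{k-1}_0(X)(-1)$ and some of
the summands $W(D/H,\gamma)$. The copies of $H^{k-1}_0(X)(-1)$ are supported on
a divisor because $\dim X=k-1$. So the conjecture holds for $Z$ as well.
\qed

\section{Supports of higher codimension.}

\subsection{Theorem.}\label{higher}
Let $e=\lfloor d/2\rfloor$, let $c\geq1$ and assume that
\begin{equation}\label{ineq}
c(k+2-c)\geq\binom{d+c}{c}-\binom{e+c}{c}.
\end{equation}
Then $(V_m)_{1/2}(-1)$ is parametrized by $c$-cycles for every $m\geq3$
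dividing $d$.

\medskip
The proof rests on the following lemma, which adapts to affine double covers
the method of linear subspaces of \cite{ELV} and \cite{Ot}.

\subsection{Lemma.}\label{planes}
Let $U\subset\bA^{k+2}$ be defined by $v^2=1+F(x)$. If (\ref{ineq}) holds, then
$CH_i(U)=0$ for $i<c$.

\ts
Put $\Psi(x,z)=1+F(x)+z$. Let $U'$ be the double cover $v^2=\Psi$ of the affine
space $A$ with coordinates $(x,z)$. Then $U'\cong\bA^{k+2}$, and $U$ is the
divisor $z=0$ in $U'$.

Let $\mathcal P$ be the variety of pairs $(P,g)$, where $P\subset A$ is an
affine $c$-plane and $g$ is a polynomial of degree at most $e$ on $P$ with
$g^2=\Psi|_P$. Squaring of polynomials is a finite map, so $\mathcal P$ is
finite over the variety of affine $c$-planes. Let $I\to\mathcal P$ be the
tautological $\bA^c$-bundle. The map $I\to A$ is proper, hence so is
\[
I\longrightarrow U',\qquad(P,g,p)\longmapsto(p,g(p)).
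\]

We show that this map is surjective. It suffices to treat a point $(p,v_0)$
with $v_0\neq0$. Expand $\sqrt\Psi=v_0+\psi_1+\psi_2+\ldots$ at $p$, with
$\psi_j$ homogeneous of degree $j$ in $k+2$ variables. By \cite[2.1]{DM}, any
$s$ forms of degrees $d_j\geq2$ on $\PP^n$ vanish on a common $r$-plane if
\[
(r+1)(n-r)\geq\sum_j\binom{d_j+r}{r}\qquad\hbox{and}\qquad n\geq2r+s .
\]
We apply this to $\psi_{e+1},\ldots,\psi_d$, with $n=k+1$, $r=c-1$ and
$s=d-e\geq2$. The first condition is (\ref{ineq}). Each term of the sum is at
least $c(c+1)/2$, so $k+2-c\geq s(c+1)/2\geq s+c-1$, which is the second
condition. We obtain a $c$-plane $P$ through $p$ on which
$\psi_{e+1},\ldots,\psi_d$ vanish. Put $g=v_0+\psi_1+\ldots+\psi_e$. On $P$,
the polynomial $g^2-\Psi$ has degree at most $d$ and vanishes to order $d+1$ at
$p$, so it is zero. This proves surjectivity.

Let $I_0\subset I$ be the inverse image of $U$. The map $CH_i(I_0)\to CH_i(U)$
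is surjective, since $I_0\to U$ is proper and surjective. Over the closed
subset of $\mathcal P$ where $z|_P=0$, the variety $I_0$ is an $\bA^c$-bundle.
Over the open subset where $z|_P$ is not constant it is an $\bA^{c-1}$-bundle,
and elsewhere it is empty. By \cite[1.8, 1.9]{Fu}, $CH_i(I_0)=0$ for $i<c-1$,
and $CH_{c-1}(I_0)$ is spanned by fibres of the second bundle.

The image of such a fibre is the intersection of the divisor $U$ with the graph
of $g$ in $U'$. That graph has class zero in $CH_c(U')$, because $c<k+2$. So
the image is zero in $CH_{c-1}(U)$.
\qed

\medskip\noindent{\bf Proof of Theorem \ref{higher}.}\
Let $C$ be the curve $v^2=u^d+1$, with $\gamma$ multiplying $u$ by $\zeta$. Then
$\rho_m(\gamma)H^1(C)=K_{-1/2}$. Let $C^\circ$ be the open subset
$u\neq0,\infty$. The map $(x,u,v)\mapsto(ux,v)$ identifies
$(Y^\circ\times C^\circ)/\beta$ with the open subset $F\neq0$ of $U$. By
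\ref{planes}, for $i<c$ every $\beta$-invariant class in $CH_i(M)$ is supported
on the complement of $Y^\circ\times C^\circ$.

Each component of that complement is fixed pointwise by $\alpha$ or by
$\gamma^2$. As $m\geq3$, both $1-\alpha$ and $1-\gamma^2$ are invertible in the
field $\epsilon_m\QQ[\alpha,\gamma]\cong\QQ(\zeta^\delta)$. So $\epsilon_m$
kills all cycles on the complement. Hence $\epsilon_mCH_i(M)=0$ for $i<c$, and
\ref{factor} applies.
\qed

\subsection{Corollary.}\label{level}
Assume that $V_{1/2}$ exists and has level at most $3$. Then $V_{1/2}(-1)$ is
supported, on $Y\times D$ and on $Z$, in codimension equal to its coniveau.

\ts
Let $c$ be the coniveau. The case $c=1$ is \ref{half}, so let $c\geq2$. By
\ref{exist} and the hypothesis on the level,
\[
(c-1)d+a_d\leq k\leq2c+2 .
\]
So either $d=3$, $c\leq4$ and $k\geq3c-2$, or $d=4$, $c=2$ and $k\geq5$. For
the smallest values of $k$, (\ref{ineq}) reads $8\geq7$, $18\geq16$,
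$32\geq30$ and $10\geq9$ respectively.
\qed

\subsection{Remark.}
Theorem \ref{higher} also gives the predicted codimension for
$(d,k)=(4,10)$, $(5,8)$, $(6,9)$ and $(6,10)$, where Otwinowska's bound for $Z$
does not. For $(d,k)=(4,5)$ and $(6,9)$ it gives a support of codimension two,
although $H^{k+1}_0(Z)$ itself has coniveau one. The cases $(4,9)$, $(5,7)$ and
$(6,7)$, of level $4$, are not covered.

\section{Kuga-Satake correspondences.}

\subsection{Theorem.}\label{corr}
Assume that $c=1$ and $V_m$ has a half twist, or that (\ref{ineq}) holds. Then
there are a smooth projective $B$ of dimension $k+1-2c$, a curve $C$ and a
cycle on $Y\times B\times C$ which induces
\[
V_m\hookrightarrow(V_m)_{1/2}\otimes K_{-1/2}\subset
H^{k+1-2c}(B)(1-c)\otimes H^1(C).
\]
The Chow motive $(Y,\rho_m(\alpha))$ is a direct summand of a Tate twist of the
motive of $B\times C$.

\ts
The proofs of \ref{half} and \ref{higher} give a curve $C$ and a factorization
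$\epsilon_m=\psi\phi$ through $B$. Let $\lambda$ be the correspondence from $Y$
to $Y\times C\times C$ given by the product with the diagonal of $C$. For
$w\in(V_m)_\sigma$, the class $(\epsilon_m\times1)\lambda(w)$ is the product of
$w$ with the component of the diagonal in $K_{\bar\sigma}\otimes K_\sigma$,
which is non-zero. So $(\phi\epsilon_m\times1)\lambda$ is the required cycle.

Write $\epsilon_m=\sum c_{ij}\alpha^i\gamma^j$ and let $L(\gamma^j)$ be the
Lefschetz number of $\gamma^j$ on $C$. Modulo rational equivalence,
\[
{}^t\lambda\,(\epsilon_m\times1)\,\lambda=\sum c_{ij}L(\gamma^j)\alpha^i
=-\rho_m(\alpha).
\]
The last equality holds because each primitive $m$-th root of unity occurs once
in $H^1(C)$ and does not occur in $H^0(C)$ or $H^2(C)$. Thus $\rho_m(\alpha)$
factors through $B\times C$.
\qed

\medskip
For $k=2$ and $c=1$, the variety $B$ is a curve. This gives the correspondences
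sought in \cite[4.3, 4.4]{vGI} for quintic and sextic surfaces.

\subsection{Kuga-Satake varieties.}
Let $T$ be a polarized Hodge structure of weight $2$ with $\dim T^{2,0}=1$, on
which an imaginary quadratic field $K$ acts. Take the CM-type for which the
half twist exists. By \cite[\S3]{vG}, both $T_{1/2}$ and $K_{-1/2}$ are
summands of the first cohomology of the Kuga-Satake variety $KS(T)$. As in
\cite[5.1]{vGI}, a Kuga-Satake correspondence is a cycle which induces
\[
T\hookrightarrow T_{1/2}\otimes K_{-1/2}\subset H^1(KS(T))^{\otimes2}.
\]
We make no claim about the other components of Clifford multiplication. The
next proof reduces to cyclic cubics by means of rational Hodge isometries;
compare the use of isogenies in \cite{Fl}.

\subsection{Theorem.}\label{KS}
Let $S$ be a projective K3 surface or a smooth cubic fourfold, and let $T$ be
the transcendental part of $H^2(S)$ or of $H^4(S)(1)$ respectively. If
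$K=\QQ(\sqrt{-3})$ acts on the Hodge structure $T$, there is a Kuga-Satake
correspondence on $S\times KS(T)^2$.

\ts
Let $\mathcal F(S)$ be the Hilbert square of $S$ in the first case and its
variety of lines in the second. It is of $K3^{[2]}$-type, and the incidence
correspondence identifies $T$ with the transcendental part of
$H^2(\mathcal F(S))$ \cite{BD}. We give $T$ the Beauville-Bogomolov form.

For a cyclic cubic fourfold $Y$, the incidence correspondence likewise
identifies $V=H^4_0(Y)(1)$ with $H^2_0(\mathcal F(Y))$. Its inverse is
algebraic: up to a scalar, it is the product with the square of the Pl\"ucker
class followed by the transposed correspondence.

We normalize the action of $K$ so that it is given by $\sigma_1$ on $T^{2,0}$,
as it is on $V^{2,0}$. Adjunction on $T$ is complex conjugation on $K$
\cite{Za}. So the quadratic forms on $T$ and $V$ are the traces of hermitian
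forms over $K$, of signatures $(1,r-1)$ and $(1,10)$, with $r\leq11$.

There is a $K$-linear isometric embedding $T\to V$. Indeed, hermitian forms
over $K$ are classified by rank, signature and discriminant
\cite[Ch.~10]{Sc}. If $r\leq10$, we can add to $T$ a negative definite form
which adjusts the rank and the discriminant. If $r=11$, then $S$ is a cubic
fourfold and $T=H^4_0(S)(1)$. The trace forms on $T$ and $V$ are then
isometric, and so are the hermitian forms by Jacobson's theorem (loc.\ cit.).

The image of $T^{2,0}$ is a point of the ball of positive lines in
$V_{\sigma_1}$. The periods of cyclic cubic fourfolds contain an open subset of
this ball, since by (\ref{res}) the differential of the period map is the
isomorphism $R_3\to{\rm Hom}(R_0,R_3)$. The rational points of the unitary
group of $V$ are dense in $U(1,10)$, by the Cayley transform, and $U(1,10)$
acts transitively on the ball. After changing $Y$ and the embedding, we may
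therefore assume that $T^{2,0}$ maps onto $V^{2,0}$.

By Witt's theorem the embedding extends to an isometry
$H^2(\mathcal F(S))\to H^2(\mathcal F(Y))$. It preserves $H^{2,0}$, so it is a
Hodge isometry. Rational Hodge isometries between projective varieties of
$K3^{[2]}$-type are algebraic, by Markman's theorem \cite[Theorem 1.1]{Ma}.
Thus the $K$-linear embedding of Hodge structures $T\to V$ is induced by a
cycle on $S\times Y$.

Compose it with the cycle of \ref{corr} for $(d,k,c)=(3,4,2)$. The result sends
$T$ into $T_{1/2}\otimes K_{-1/2}\subset H^1(B)\otimes H^1(C)$, where $B$ and
$C$ are curves. The inclusions of $T_{1/2}$ and $K_{-1/2}$ in $H^1(KS(T))$
extend to morphisms of Hodge structures on $H^1(B)$ and $H^1(C)$. These are
algebraic by the Lefschetz $(1,1)$-theorem, and composing with them gives the
required cycle.
\qed

\subsection{Remark.}
The theorem applies to every projective K3 surface with a non-symplectic
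automorphism of order three, including the six-dimensional family not covered
by \cite{BL}. It does not require the action of $K$ to come from an
automorphism.

\end{document}
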